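# Soergel bimodules for all reflections: the groups of finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gobet and Thiel enlarged Soergel's category by taking one generator for each reflecting hyperplane. They showed that the result has finitely many indecomposable objects for cyclic groups and in type $A_2$, and asked what happens in types $B_2$ and $A_3$. We settle this finiteness question for all Coxeter groups and all finite complex reflection groups. There are finitely many indecomposables exactly when every irreducible factor is cyclic, of type $A_2$, or of type $B_2$.

## 1. Introduction

Let $W\subset GL(V)$ be a finite complex reflection group. Put $R=\mathbb C[V]$, with linear forms in degree 1, and $\Lambda=R^W$. All modules are graded, and we suppress grading shifts.

For $S\subset W$, let $R(S)$ be the $R$-bimodule of regular functions on $\{(gv,v):g\in S,\ v\in V\}$, and write $R_w=R(\{w\})$. A *mirror* is a reflecting hyperplane $H$. Its pointwise stabiliser $W_H$ is cyclic, and $e_H=|W_H|$ is the *order* of $H$. Let $s_H\in W_H$ have determinant $e^{2\pi i/e_H}$, and put
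$$B_H=B_{s_H}=R(\{1,s_H\}).$$
If $e_H=2$, this is $R\otimes_{R^{s_H}}R$.

Let $\mathcal C(W)$ be the category generated by all the $B_H$ under tensor products, shifts, sums and summands. Adding the generators $R_w$ gives $\mathcal C^{\rm ext}(W)$. Both categories are Krull–Schmidt. We say that $W$ has **finite type** if $\mathcal C(W)$ has finitely many indecomposables up to shift. Equivalently, its split Grothendieck ring has finite rank over $\mathbb Z[v^{\pm1}]$.

Since $R_wB_H\cong B_{wH}R_w$, using $\mathcal C^{\rm ext}(W)$ gives the same notion. For real groups, extension and restriction of scalars show that the notion is the same over $\mathbb R$ and over $\mathbb C$.

### Previous results

- In type $A_2$, Gobet and Thiel [GT1] showed that $\mathcal C$ has 20 indecomposables and $\mathcal C^{\rm ext}$ has 25. They state that they do not know whether the rank is finite in type $B_2$ or $A_3$.
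- For a cyclic group of order $d>2$, they found $d(d-1)+1$ indecomposables [GT2]. This was a first step towards Soergel bimodules for complex reflection groups, a problem also raised in [L, Question 5.1]. They note that describing $\mathcal C^{\rm ext}$ is open even for dihedral groups.
- For Coxeter groups, Shchigolev [Sh] proved that Hom spaces between products of the $B_H$ are reflexive, and that they need not be free in $S_n$ for $n\ge4$.

To my knowledge, finiteness had not been decided for any other irreducible finite group. In particular, no finite group was known to have infinite type.

### New results

**Theorem.** *A finite complex reflection group has finite type if and only if each of its irreducible factors has rank one or is of type $A_2$ or $B_2$.*

So the answer to the question in [GT1] is positive for $B_2$ and negative for $A_3$. An infinite Coxeter group already has infinitely many indecomposable Soergel bimodules [So], so the theorem decides the question for every Coxeter group.

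For many complex groups, passing to a set of "simple" reflections does not restore finiteness.

**Corollary.** *Let $W$ be irreducible of rank at least two, and generated by a set $\Sigma$ of reflections $s_H$ of order at least three. Then the $B_s$ with $s\in\Sigma$ already generate infinitely many indecomposables.*

This applies to the standard generators of $G_4,G_5,G_8,G_{10},G_{16},G_{18},G_{20},G_{25}$ and $G_{32}$. We do not compute the exact rank in type $B_2$, and we do not treat arbitrary subsets of reflections.

### Method

In [Sh], a product of the $B_H$ is described as a ring of functions on a union of linear spaces indexed by subexpressions. For non-simple reflections, the gluing of these spaces produces syzygy modules that do not occur in Soergel's theory.

We compute the action of a few short products on small modules, in places by evaluating at points of these spaces, and we look for effects that can be iterated. There are three:

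- a module is sent to its own cosyzygy (§4);
- an Ext class is rescaled by a number of modulus greater than one (§5);
- the parameter of a family of modules is moved by a map of infinite order (§6).

Throughout, $\omega=e^{2\pi i/3}$. A point of a graph is written $(v',v)$, with *target* $v'$ and *source* $v$. Primed variables act on the left.

## 2. Test modules

Call a reflection subgroup $W'\subset W$ *full* if $W'_H=W_H$ for every mirror $H$ of $W'$.

**Lemma 1.** *Finite type passes to full subgroups and to direct products.*

*Proof.* The generators for a full subgroup are among the generators for $W$. Variables fixed by the subgroup can be set to zero. For $W_1\times W_2$, every object is a summand of a sum of external tensor products. ∎

Call $P\subset W$ *admissible* if it is some $W_H$, or a full subgroup generated by two reflections of order two. Then $R\otimes_{R^P}R\in\mathcal C(W)$, by [GT2] and [So] respectively. By [GT2], $R(S)\in\mathcal C^{\rm ext}(W)$ whenever $S$ is a set of consecutive powers of some $s_H$.

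For admissible $P,P'$, a *singular bimodule* is a summand of an object of $\mathcal C^{\rm ext}(W)$ regarded as an $(R^{P'},R^P)$-bimodule. Singular bimodules are free of finite rank on each side. They are closed under tensor products, because
$$Z'\otimes_{R^P}Z=Z'\otimes_R(R\otimes_{R^P}R)\otimes_RZ$$
for $R$-bimodules $Z,Z'$. Using the $R_w$, we may identify the invariant rings of conjugate subgroups.

A *test object* is a pair $(M,\xi)$, where $M$ is a finite-dimensional $R^P$-module and $\xi\in\operatorname{Ext}^2_{R^P}(M,M)$ is homogeneous. Morphisms are module maps that commute with the classes, and Krull–Schmidt holds. We write $M$ for $(M,0)$.

Singular bimodules give exact functors, so they act on test objects. Write $X\rightsquigarrow X'$ if $X'$ is a summand of $Z\otimes X$ for some singular bimodule $Z$. This relation is transitive.

**Lemma 2.** *If $W$ has finite type, there is a constant $c$ such that every $(M,\xi)$ leads under $\rightsquigarrow$ to at most $c\dim M$ indecomposable test objects. Each of them has dimension at most $c\dim M$.*

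*Proof.* There are finitely many indecomposable singular bimodules $Z_j$. Every indecomposable in question is a summand of some $Z_j\otimes(M,\xi)$. Take $c$ to be the sum of the right ranks of the $Z_j$. ∎

## 3. Type $B_2$ has finite type

Let $R=\mathbb C[x,y]$, let $s$ change the sign of $y$, and let $t$ exchange $x$ and $y$. The reflections are $\pm s$ and $\pm t$. Put $q=x^2+y^2$, $a=x^2-y^2$ and $b=2xy$. Then
$$A=R^{\langle s,-s\rangle}=\mathbb C[q,a],\qquad A'=R^{\langle t,-t\rangle}=\mathbb C[q,b],\qquad \Lambda=\mathbb C[q,a^2].$$
Rotation by $\pi/4$ normalises $W$ and exchanges $A$ and $A'$. Call a class of bimodules *bounded* if its members have only finitely many indecomposable summands in total.

**Step 1: words without adjacent letters $r,-r$.** We claim that such a product $B_{r_1}\cdots B_{r_k}$ has the form
$$R_gB_{s_1}\cdots B_{s_k}R_h,\qquad s_j\in\{s,t\},\quad hr_kh^{-1}=s_k.\tag{1}$$
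Argue by induction. The reflection $hr_{k+1}h^{-1}$ is not $-s_k$, so either it or its conjugate by $s_k$ lies in $\{s,t\}$. We may replace $h$ by $s_kh$, since $B_{s_k}R_{s_k}\cong B_{s_k}$ (this is the folding relation of [GT1]). The claim follows.

By Soergel's classification, the bimodules (1) form a bounded class.

**Step 2: restriction to $A$.** We claim that, as an $A$-bimodule, (1) is a sum of copies of
$$A,\qquad A_t,\qquad A\otimes_\Lambda A.\tag{2}$$
Use the description by congruences
$$B_t=\{(f,g)\in R^2:f\equiv g\bmod (x-y)\},$$
in which $R$ acts diagonally on the right and $a$ acts on the left by $(a,-a)$. We have $R=R^s\oplus(x-y)R^s$ and $R^s\cap(x-y)R=aR^s$. Hence, as an $(A,R^s)$-bimodule,
$$B_t=\{(f,g)\in(R^s)^2:f\equiv g\bmod a\}\oplus(x-y)R^s\oplus(x-y)R^s.$$
The first summand is $A\otimes_\Lambda R^s$. On the other two, $a$ acts by $a$ and by $-a$. Therefore
$$B_tB_s\cong(A\otimes_\Lambda R)\oplus R\oplus R_t$$
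as $(A,R)$-bimodules.

It follows that sums of the $(A,R)$-bimodules $R$, $R_t$, $B_t$, $A\otimes_\Lambda R$ are stable under right multiplication by $B_s$ and $B_t$. Indeed $R\,B_t\cong R_tB_t\cong B_t$, and each remaining product is two copies of its first factor. (Such module categories are studied in [DRZ].)

The displayed decomposition also shows that these four bimodules restrict to sums of (2). Twisting by $W$ preserves (2), so the claim follows. Note that sums of (2) are closed under $\otimes_A$.

**Step 3: passing between $A$ and $A'$.** A singular $(A,A')$-bimodule is a graded maximal Cohen–Macaulay module over
$$A\otimes_\Lambda A'=\mathbb C[q,a,b]/(a^2+b^2-q^2).$$
This $A_1$-singularity has just two indecomposable such modules up to shift [Y]. So singular $(A,A')$-bimodules form a bounded class, as do singular $(A',A)$-bimodules.

**Step 4: arbitrary words.** We have $B_sB_{-s}\cong R\otimes_AR\cong B_{-s}B_s$. So if $Z$ ends with $B_{\pm s}$ and $Z'$ begins with $B_{\mp s}$, then $Z\otimes_AZ'\cong(ZZ')^{\oplus4}$. The same holds for $t$ and $A'$.

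Cut a word between all adjacent letters $r,-r$. This makes it a summand of
$$Z_0\otimes_{A_1}Z_1\otimes_{A_2}\cdots\otimes_{A_k}Z_k,\qquad A_j\in\{A,A'\},$$
with every $Z_j$ of the form (1). Consider the middle part $Z_1\otimes\cdots\otimes Z_{k-1}$ as an $(A_1,A_k)$-bimodule.

- If all $A_j$ are equal, it lies in a bounded class by Step 2.
- If $A_1\ne A_k$, it lies in a bounded class by Step 3.
- Otherwise it is a tensor product of two bimodules covered by Step 3.

The two ends lie in bounded classes by Step 1. Hence $B_2$ has finite type. ∎

## 4. Syzygies

For admissible $P$, the algebra $C=R^P/\Lambda_+R^P$ is an Artinian complete intersection, hence self-injective. Write $\Omega^{-1}$ for the cosyzygy over $C$.

The ring $\Lambda$ acts centrally on singular bimodules. They therefore induce exact functors between the module categories of these algebras, and they preserve free modules. So they commute with $\Omega^{-1}$ up to free summands.

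**Lemma 3.** *Suppose that $C=\mathbb C[x,u]/(f_1,f_2)$ and $M=\mathbb C[x,u]/(g_1,g_2)\neq0$, with $f_1,f_2\in(x,u)(g_1,g_2)$. If $M\rightsquigarrow\Omega^{-j}M$ for some $j\geq 1$, then $W$ has infinite type.*

*Proof.* By induction, $M\rightsquigarrow\Omega^{-jn}M$ for all $n$, and these modules are indecomposable. By the hypothesis on the $f_i$, Tate's resolution of $M$ [T] is minimal. Its Betti numbers are $1,2,3,\dots$. Since $M$ is self-dual, its cosyzygies have dimensions tending to infinity. Apply Lemma 2. ∎

Put $T(k,l)=\mathbb C[x,u]/(xu,x^{k+1},u^{l+1})$.

**Lemma 4.** *Let $M$ be a module over $\mathbb C[x,u]/(xu)$ in nonnegative degrees, with $M_0=\mathbb Cm$. Suppose that*
$$x^{k+1}m=u^{l+1}m=0,\qquad x^km\notin uM,\qquad u^lm\notin xM.$$
*Then $T(k,l)$ is a summand of $M$.*

*Proof.* Choose a homogeneous functional $\varphi$ on $M/uM$ with $\varphi(x^km)=1$. Then $n\mapsto\sum_{j\le k}\varphi(x^{k-j}n)x^j$ is a module map $M\to T(k,0)$ sending $m$ to $1$. In the same way we get a map $M\to T(0,l)$.

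The two maps agree in degree zero. They therefore define a map to $T(k,0)\times_{\mathbb C}T(0,l)=T(k,l)$, which splits the map $1\mapsto m$. ∎

**Proposition 5.** *The groups $G(m,m,3)$ with $m\ge2$, $G(4,2,2)$, $G(4,1,2)$ and $G(3,1,2)$ have infinite type. In particular, so does $A_3=G(2,2,3)$.*

*Proof.* In each case we verify the hypothesis of Lemma 3.

**(a) $G(m,m,3)$.** Let $R=\mathbb C[a,b,c]$ and $q=a^m+b^m+c^m$. The dihedral subgroup acting on $b,c$ has invariant ring $\mathbb C[x,u,q]$, where $x=a$ and $u=bc$. Thus
$$C=\mathbb C[x,u]/(xu,\ u^m-x^{2m}).$$
Let $J=C/(x^m,u)$. Since $J\cong x^{m+1}C$, we have $\Omega^{-1}J=T(m,m-1)$.

Induce $J$ to $R$, and restrict to the conjugate invariant ring with $x'=b$ and $u'=ac$. The result is
$$M=\mathbb C[a,b,c]/(a^m,\ bc,\ b^m+c^m).$$
Here $x'^{m+1}=u'^m=0$. Also $b^m\neq0$ modulo $a$, and $(ac)^{m-1}\ne0$ modulo $b$. Lemma 4 gives $J\rightsquigarrow\Omega^{-1}J$.

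In the remaining cases, $R=\mathbb C[a,b]$.

**(b) $G(4,2,2)$.** The rings $A=\mathbb C[a^2+b^2,ab]$ and $A'=\mathbb C[a^2-b^2,ab]$ are the invariants of two admissible subgroups of type $A_1\times A_1$. In each ring, the squares of the two generators generate $\Lambda$. So $\Omega^{-1}\mathbb C=A'/(A'_+)^2$ on the $A'$ side.

Let $Z$ be the even-degree part of $B_{\operatorname{diag}(1,-1)}=\mathbb C[a,b,b']/(b'^2-b^2)$. It is a singular $(A',A)$-bimodule, generated over $A$ in degrees 0 and 2. The module $Z\otimes_A\mathbb C$ lives in these two degrees, and $a^2-b'^2$ and $ab'$ are linearly independent in it. So it has $A'/(A'_+)^2$ as a summand.

Exchanging the roles of $A$ and $A'$ and composing gives $\mathbb C\rightsquigarrow\Omega^{-2}\mathbb C$ over $A$.

**(c) $G(4,1,2)$.** Take $A=\mathbb C[a^2+b^2,ab]=\mathbb C[x,u]$, with $x=a^2+\sqrt2ab+b^2$ and $u=a^2-\sqrt2ab+b^2$. Then
$$C=\mathbb C[x,u]/(xu,\ x^4+u^4),\qquad \Omega^{-1}\mathbb C=T(3,3).$$
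Let $Z$ be the even part of $B_{\operatorname{diag}(1,i)}$, again generated over $A$ in degrees 0 and 2. For $n=0,1,2$, the module $M=Z\otimes_AT(n,n)$ vanishes above degree $2n+2$. In that degree its relations are spanned by $x^{n+1}$, $u^{n+1}$ and multiples of $xu$.

Let $\zeta=e^{\pi i/4}$. Evaluate at the two points with target $(1,\zeta)$ and sources $(1,\zeta^{\pm1})$. At both, $u=u'=0$. The function $x'^{n+1}$ takes equal nonzero values there, whereas the two values of $x^{n+1}$ have ratio $i^{n+1}\ne1$. So $x'^{n+1}\notin u'M$. Changing the sign of $b$ gives $u'^{n+1}\notin x'M$.

Lemma 4 now gives $\mathbb C\rightsquigarrow T(1,1)\rightsquigarrow T(2,2)\rightsquigarrow T(3,3)$.

**(d) $G(3,1,2)$.** Take the ring of symmetric polynomials $A=\mathbb C[x,u]$, with $x=a+b$ and $u=a^2-ab+b^2$. Then $C=\mathbb C[x,u]/(xu,x^6-u^3)$. We show that
$$\mathbb C\rightsquigarrow T(2,1)\rightsquigarrow T(3,1)\rightsquigarrow T(5,2)=\Omega^{-1}\mathbb C.$$
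These four modules are the truncations $A/(xu,A_{>n})$ for $n=0,2,3,5$.

*The middle arrow.* Put $\ell_j=\omega^ja+\omega^{-j}b$, so that $x=\ell_0$ and $u=\ell_1\ell_2$. Induce to $R$ and restrict to the conjugate ring with $x'=\ell_1$ and $u'=\ell_0\ell_2$. The resulting module $M=R/(x^3,xu,u^2)$ has top degree 3. Evaluation on $\ell_0=0$ shows that $x'^3\notin u'M$. Also $u'\notin x'M$, since there are no relations in degree 2. Apply Lemma 4.

*The outer arrows.* Let $Z$ be the part of $B_{\operatorname{diag}(\omega,1)}B_{\operatorname{diag}(1,\omega)}$ fixed by the simultaneous exchange $a\leftrightarrow b$, $a'\leftrightarrow b'$. This is a singular $A$-bimodule with right basis
$$1,\quad x',\quad a'b',\quad (a-b)(a'-b').$$
For $n=0,3$, the module $M=Z/(xu,A_{>n})$ therefore has top degree $n+2$. Put $l=1$ if $n=0$, and $l=2$ if $n=3$.

First evaluate at the target $(1,-1)$, with sources $(1,-1)$ and $\omega^{-1}(1,-1)$. Here $x=x'=0$, so the relations of degree $2l$ evaluate to multiples of $u^l$. The values of $u^l$ differ, while those of $u'^l$ are equal and nonzero. Hence $u'^l\notin x'M$.

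Next evaluate at the target $v'=(1,-\omega)/(1-\omega)$, with the three sources
$$v',\qquad \omega^{-1}v',\qquad (\omega^{-1},-\omega)/(1-\omega).$$
Here $u=u'=0$, $x'=1$ and $x=1,\omega^2,-\omega$. The relations of degree $n+2$ evaluate into the span of $x^{n+1}$ and $x^{n+2}$.

The functions $1,x^{n+1},x^{n+2}$ are independent on these points. For $n=0$ this is the Vandermonde determinant. For $n=3$, the weights $(1,\omega^2,\omega)$ annihilate the independent functions $1,x^4$ but not $x^5$. Hence $x'^{n+2}\notin u'M$, and Lemma 4 applies. ∎

## 5. Residues

In this section $\dim V=2$, and $V$ carries an invariant Hermitian form.

For a mirror $H$ of order $e$, write $A_H=R^{W_H}=\mathbb C[z,u]$. Here $z$ is an invariant linear form of norm one, and $u$ is the $e$-th power of an equation of $H$ of norm one. The Koszul complex of $(z,u)$ gives a generator $\xi_H$ of $\operatorname{Ext}^2_{A_H}(\mathbb C,\mathbb C)$, well defined up to a scalar of modulus one. The test objects $(\mathbb C,c\xi_H)$, for $c\in\mathbb C$, are pairwise non-isomorphic.

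Fix the following data:

- mirrors $H,H'$ of the same order $e$;
- mirrors $K\ne H$ and $K'\ne H'$, with invariant linear forms $x,x'$ of norm one;
- nonempty sets $S,S'$ of consecutive powers of $s_K,s_{K'}$, with $|S|+|S'|=e+1$.

Let $\phi=\angle(H,K)$ and $\phi'=\angle(H',K')$, both in $(0,\pi/2]$. Put
$$\ell_g=z\circ g^{-1}\ \ (g\in S),\qquad \ell'_g=z'\circ g\ \ (g\in S'),\qquad F=\prod\ell_g,\qquad F'=\prod\ell'_g.$$
Assume that $F$ and $F'$ are coprime. Let $\eta$ be the Euler form $v_1dv_2-v_2dv_1$ on $V$. For a rational function $h$ of degree $e-1$, define
$$\rho(h)=\sum_{p\in\mathbb P(V),\ F'(p)=0}\operatorname{Res}_p\frac{h\,\eta}{FF'}.$$
Finally, set
$$I=\rho\Big(x^e\sum_{g\in S'}1/\ell'_g\Big),\qquad I'=\rho\Big(x'^e\sum_{g\in S}1/\ell_g\Big).$$

**Lemma 6.** *If $I\ne0$, then $(\mathbb C,c\xi_H)\rightsquigarrow(\mathbb C,c\theta\xi_{H'})$ for all $c$, where*
$$|\theta|=\frac{\sin^e\phi}{\sin^e\phi'}\cdot\frac{|I'|}{|I|}.$$

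*Proof.* In terms of the middle copy of $R$,
$$Z=R(S')\otimes_RR(S)=R[z,z']\Big/\Big(\prod(z-\ell_g),\ \prod(z'-\ell'_g)\Big).$$
So $\bar Z=Z/(z,z')=R/(F,F')$ has top degree $e-1$, and $\bar Z_{e-1}$ is a line. The residue $\rho$ is a nonzero functional on that line. Since $\bar Z_e=0$, we can write
$$u=\beta z'+\gamma z,\qquad u'=\beta'z+\gamma'z'$$
in $Z$, with coefficients of degree $e-1$.

*The classes of $\beta,\beta'$ in $\bar Z$.* Write $x^e=\alpha F+\alpha'F'$ in $R$. Modulo $z$ we have $F=0$ and $u=\kappa x^e$, with $|\kappa|=\sin^{-e}\phi$. Expanding $\prod(\ell'_g-z')=0$ gives $F'=z'h'$, where $h'\equiv F'\sum1/\ell'_g$ modulo $z'$. So we may choose $\beta$ with
$$\bar\beta=\kappa\alpha'F'\sum1/\ell'_g.$$
By the residue theorem, $\rho(\bar\beta)$ and $I$ can both be computed at the zeros of $F$. These are simple poles, at which $\alpha'F'=x^e$. Thus $\rho(\bar\beta)=\kappa I$.

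Likewise $\rho(\bar\beta')=\kappa'I'$, with $|\kappa'|=\sin^{-e}\phi'$. So $\theta=-\bar\beta'/\bar\beta$ has the stated modulus.

*The summand.* Let $(M,\xi)=Z\otimes(\mathbb C,\xi_H)$. Then $M=Z/(z,u)$ and $M/(z',u')=\bar Z$. The element $\beta\in M$ is killed by $z'$ and $u'$, so it defines a map $\iota:\mathbb C\to M$. Projection to $\bar Z_{e-1}$ gives $\pi:M\to\mathbb C$ with $\pi\iota=1$.

The map $\iota$ lifts to a map from the Koszul complex of $(z',u')$ over $A_{H'}$ to that of $(z,u)$ over $Z$. With $\sigma=e_u-\gamma e_z$, the lift is
$$1\mapsto\beta,\qquad e_{z'}\mapsto\sigma,\qquad e_{u'}\mapsto\beta\beta'e_z+\gamma'\sigma,\qquad e_{z'}\wedge e_{u'}\mapsto-\beta'e_z\wedge e_u.$$
Therefore, in $\operatorname{Ext}^2(\mathbb C,M)=\bar Z$,
$$\xi\iota=-\bar\beta'=\theta\,\iota\,\xi_{H'}.$$

The ring $M$ is Gorenstein with socle degree $2e-2$. So the degree $e-1$ part of $\operatorname{Hom}_{A_{H'}}(\mathbb C,M)$ is dual to $\bar Z_{e-1}$, and is spanned by $\iota$. By local duality, composition pairs $\operatorname{Ext}^2(M,\mathbb C)$ perfectly with $\operatorname{Hom}(\mathbb C,M)$. Since $(\pi\xi-\theta\xi_{H'}\pi)\iota=0$, we get $\pi\xi=\theta\xi_{H'}\pi$.

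Thus $\iota$ and $\pi$ split off $(\mathbb C,\theta\xi_{H'})$. The same maps work after multiplying the classes by $c$. ∎

Suppose that every $H$ in some nonempty set of mirrors admits such a step, with $H'$ in the same set and $|\theta|>1$. Iterating produces infinitely many test objects, so $W$ has infinite type by Lemma 2.

**Proposition 7.** *Let $\mathcal H$ be a nonempty set of mirrors of the same order. Suppose that every $H\in\mathcal H$ admits $K,H'\in\mathcal H$ with*
$$0<\angle(H,K)<\angle(K,H')<\pi/2.$$
*Then $W$ has infinite type. In particular, $I_2(m)$ has infinite type for $m\ge5$.*

*Proof.* Take $K'=K$, $S=W_K$ and $S'=\{1\}$. In unitary coordinates with $K=\{y=0\}$, write $z=cx+sy$ and $z'=c'x+s'y$. Then
$$F=(cx)^e-(-sy)^e,\qquad F'=z',\qquad \sum1/\ell_g=e(cx)^{e-1}/F.$$
Since $|c/s|\ne|c'/s'|$, the number $F_0=F(1,-c'/s')$ is nonzero. The two residues satisfy
$$|I|=\frac{e\,|s|^e|c'|^{e-1}}{|s'|^{e+1}|F_0|^2},\qquad |I'|=\frac{e\,|c|^{e-1}}{|s'|\,|F_0|^2}.$$
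Hence $|\theta|=(\cos\phi/\cos\phi')^{e-1}>1$. For $I_2(m)$, use the angles $\pi/m$ and $2\pi/m$. ∎

**Proposition 8.** *$G_8$ has infinite type.*

*Proof.* This group acts transitively on its six mirrors, which have order 4. Their invariant forms are $x$, $y$ and $(x+i^ky)/\sqrt2$. Choose $K,H,K',H'$ to have the invariant forms
$$x,\qquad z=\frac{x+y}{\sqrt2},\qquad x'=\frac{x+iy}{\sqrt2},\qquad z'=\frac{x-y}{\sqrt2}.$$
Then $\phi=\phi'=\pi/4$. Take $S=\{s_K^{-1},1,s_K\}$ and $S'=\{1,s_{K'}\}$.

Up to the common factor $1/\sqrt2$, the $\ell_g$ are $x+y$ and $x\pm iy$, and the $\ell'_g$ are $x-y$ and $(1+i)x$. Set $x=1$. Up to a common nonzero constant,
$$I=\sum_{y=1,\infty}\operatorname{Res}\frac{dy}{1-y^4}\Big(\frac1{1-y}+\frac1{1+i}\Big)=\frac{-4+i}8,$$
$$I'=\sum_{y=1,\infty}\operatorname{Res}\frac{(1+iy)^4\,dy}{4(1-y^4)}\Big(\frac1{1+y}+\frac2{1+y^2}\Big)=\frac38+\frac14=\frac58.$$
So $|\theta|=5/\sqrt{17}>1$. ∎

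## 6. The group $G_4$

Choose coordinates $a,b$ in which $t=\operatorname{diag}(1,\omega)$ lies in $G_4$ and the quartic invariant is
$$f=\sqrt3\,a(a^3+b^3)=\ell_\infty\ell_0\ell_1\ell_2,\qquad \ell_\infty=\sqrt3a,\quad \ell_j=a+\omega^jb.$$
The four factors are the invariant forms of the four mirrors $b=0$ and $\omega^jb=2a$. The corresponding invariant rings are $A_j=\mathbb C[x,u]$, with $x=\ell_j$ and $u=f/\ell_j$.

On each mirror, the corresponding function $f/\ell_j^4$ has the same value $\sqrt3/9$. So $G_4$ permutes the $\ell_j$ up to fourth roots of unity. It therefore identifies the following modules over the different rings $A_j$ without changing their parameters:
$$J_\lambda=\mathbb C[x]/(x^4),\qquad u=\lambda x^3;$$
$$K_\mu=\mathbb C[x,w]/(w^2-\mu x^2,\ x^3w),\qquad u=x^2w.$$
For nonzero parameters, these are band modules over $\mathbb C[x,u]/(xu)$ [GP]. They are indecomposable and pairwise non-isomorphic. The module $K_\mu$ has generators $p,p'$ with relations
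$$x^5p=x^3p'=0,\qquad up=x^2p',\qquad up'=\mu x^4p.$$

We use two singular bimodules. In both, the right ring acts by $x,u$ and the left ring acts by $y,u'$.

- $U$ is $R$, regarded as an $(A_\infty,A_0)$-bimodule. Thus
$$U=\mathbb C[x,y],\qquad u=yQ,\qquad u'=xQ,\qquad Q=x^2-\sqrt3xy+y^2.$$
- $Y$ is $R(\{t,t^2\})$, regarded as an $A_0$-bimodule. With $x=a+b$, $y=a+b'$ and $z=a-b-b'$, we have
$$Y=\mathbb C[x,y,z]/(h),\qquad h=x^2+y^2+z^2-xy-yz-zx,$$
$$u=yz(x+y+z)/\sqrt3,\qquad u'=xz(x+y+z)/\sqrt3.$$

**Lemma 9.** *For all but finitely many $\lambda$ and $\mu$:*

1. *$J_\lambda\rightsquigarrow J_{g(\lambda)}$, where $g(\lambda)=(\lambda+\sqrt3)/(\sqrt3\lambda-1)$;*
2. *$J_\lambda\rightsquigarrow K_{-1/\lambda^2}$;*
3. *$K_\mu\rightsquigarrow K_\nu$ whenever*
$$\Phi(\mu,\nu):=\mu(1+\mu)\nu^2+(\mu^2-6\mu+1)\nu+1+\mu=0;$$
4. *$K_{-1/\lambda^2}\rightsquigarrow J_\lambda$.*

*Proof.* The modules $M=U\otimes J_\lambda$, $Y\otimes J_\lambda$ and $U\otimes K_\mu$ are Artinian complete intersection rings, of socle degrees $n=5,6,6$. Each has a cubic relation $r$ equating the two expressions for $u$.

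If we omit $r$ and set $y=1$, we obtain a finite-dimensional algebra in which $r$ is invertible. Its standard monomial basis has top element $x^3$, $x^3z$ or $x^4$ respectively, of degree $n-2$. The coefficient of this element in $k/r$ vanishes when $k$ is a multiple of $r$ of degree $n$. It therefore defines the socle functional $\int k$ on $M_n$. In listing its values we omit powers of $y$.

On $M_j$, for $j\le n/2$, consider the form $\int y^{n-2j}kk'$. Let $P_j$ be the orthogonal complement of $yM_{j-1}$.

**(1)** Here $r=Q-\lambda x^3$, and
$$\textstyle\int x^j=\lambda+\sqrt3,\ \ 2,\ \ \sqrt3,\ \ 1\qquad(j=0,1,2,3).$$
So $P_1$ is spanned by $p=x-2y/(\lambda+\sqrt3)$, and
$$\textstyle\int y^3p^2=1/g(\lambda),\qquad\int u'p^2=1.$$
Pairing with $y$ and $p$ shows that $u'p=g(\lambda)y^3p$. Thus $p$ generates a copy of $J_{g(\lambda)}$. The socle pairing is nondegenerate on this submodule, so it is a summand.

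**The case $n=6$.** The calculations below show that the forms on $P_0,P_1,P_2$ are nondegenerate for generic parameters. We then have the Lefschetz decomposition $M=\bigoplus_{j=0}^3\mathbb C[y]P_j$, with $\dim P_j=1,2,2,1$.

Since $yu'=0$, we have $u'P_j\subset y^{2j}P_{3-j}$. Hence $M=M'\oplus M''$, where $M'$ is generated by $P_1,P_2$ and $M''$ by $P_0,P_3$.

Let $\Gamma_1,\Gamma_2$ be the Gram matrices of $P_1,P_2$. Let $\Pi$ be the matrix of $\int u'kk'$ on $P_1\times P_2$; it is symmetric in the bases below. The composite $P_1\to P_2\to P_1$ induced by $u'$ has as eigenvalues the inverses of the eigenvalues of
$$\Theta=\Gamma_1\Pi^{-1}\Gamma_2\Pi^{-1}.$$
If these inverses $\nu_1,\nu_2$ are distinct, then $M'=K_{\nu_1}\oplus K_{\nu_2}$.

**(2)** Put $\kappa=\sqrt3\lambda$. At $y=1$ we have $r=2(1+x)z-(1-x+x^2+\kappa x^3)$. Its norm to $\mathbb C[x]/(x^4)$ is $3(1+x^2)$. After multiplying $\int$ by $-3$, we find:

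| | $j=0$ | $j=1$ | $j=2$ | $j=3$ |
|---|---|---|---|---|
| $\int x^j$ | $-2$ | $-2$ | $2$ | $2$ |
| $\int x^jz$ | $\kappa+1$ | $0$ | $-1$ | $1$ |
| $\int x^jz^2$ | $\kappa-1$ | $1$ | $0$ | $-1$ |

As bases of $P_1$ and $P_2$, take the orthogonal projections of $(x,z)$ and $(x^2,xz)$. Then
$$\Gamma_1=\begin{pmatrix}4&-\kappa-1\\-\kappa-1&\frac{\kappa^2+4\kappa-1}2\end{pmatrix},\qquad\Pi=-\sqrt3\begin{pmatrix}0&1\\1&1\end{pmatrix},$$
$$\Gamma_2=\frac1{\kappa^2+6\kappa-3}\begin{pmatrix}-2\kappa^2+12\kappa-6&2\kappa^2+3\kappa-3\\2\kappa^2+3\kappa-3&-\frac{\kappa^2+3}2\end{pmatrix}.$$
This gives $\operatorname{tr}\Theta=1-\lambda^2$ and $\det\Theta=-\lambda^2$, so $M'=K_1\oplus K_{-1/\lambda^2}$.

For (4) we also identify $M''$. The ideal $\Lambda_+$ kills $J_\lambda$, so $M$ is a module over $C=A_0/\Lambda_+A_0$. This algebra has dimension 8 and socle degree 6. Since $y^6\neq0$ in $M$, the element $1$ generates a free $C$-module. As $\dim M''=8$, we obtain
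$$Y\otimes J_\lambda\cong C\oplus K_1\oplus K_{-1/\lambda^2}.\tag{3}$$

**(3)** Here $r=Q-x^2w$, and
$$1/r=1+\sqrt3x+2x^2+\sqrt3x^3+x^4+x^2w.$$
Thus $\int x^j=1,\sqrt3,2,\sqrt3,1$ for $j=0,\dots,4$, while $\int w=\mu$ and $\int xw=\int x^2w=0$. The projections of $(x,w)$ and $(x^2,xw)$ give
$$\Gamma_1=\begin{pmatrix}-1&-\sqrt3\mu\\-\sqrt3\mu&2\mu-\mu^2\end{pmatrix},\quad\Gamma_2=\frac{\mu}{2(1+\mu)}\begin{pmatrix}-1&-\sqrt3\\-\sqrt3&2\mu-1\end{pmatrix},\quad\Pi=\begin{pmatrix}1&0\\0&\mu\end{pmatrix}.$$
Hence $\operatorname{tr}\Theta=-(\mu^2-6\mu+1)/(1+\mu)$ and $\det\Theta=\mu$. The inverse eigenvalues are the roots of $\Phi(\mu,\cdot)$, which are generically distinct.

**(4)** The ring $Y$ is a Frobenius algebra over each of its two copies of $A_0$. Let $c_j,c_j^*$ be dual bases over the left copy, and let $\partial$ be the Frobenius trace to the right copy. Consider the bimodule maps
$$A_0\to Y^{\rm op}\otimes_{A_0}Y\to A_0,\qquad 1\mapsto\sum c_j\otimes c_j^*,\qquad k\otimes k'\mapsto\partial(kk').$$
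Their composite is the scalar $\partial(\sum c_jc_j^*)$.

Up to a nonzero constant, $\sum c_jc_j^*$ is the Jacobian of $(h,y,u')$ [SS]. At $x=0$, this Jacobian is proportional to $(2z-y)z(y+z)$. Its ratio to $u$ is proportional to $2z/y-1$, which takes different values on the two lines $x=h=0$. So the Jacobian is nonzero in the socle of $Y/(x,u)$, and the scalar is nonzero.

Consequently $J_\lambda$ is a summand of $Y^{\rm op}\otimes Y\otimes J_\lambda$. The bimodule $Y^{\rm op}\cong Y$ is singular. Only finitely many $J_\lambda$ are summands of the fixed module $Y^{\rm op}\otimes(C\oplus K_1)$, so the claim follows from equation (3). ∎

**Proposition 10.** *$G_4$ has infinite type.*

*Proof.* The Möbius map $-g$ fixes $i$ with derivative $\omega$, so it has order three. Transport it by the local isomorphism $\lambda\mapsto-\lambda^{-2}$. This gives a germ $\alpha$ at $\mu=1$, of order three and with derivative $\omega$. By parts (4), (1) and (2) of Lemma 9, $K_\mu\rightsquigarrow K_{\alpha(\mu)}$ on a punctured neighbourhood of 1.

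Next,
$$\Phi(1+p,1+q)=2(p^2+pq+q^2)+3pq(p+q)+p^2q^2.$$
So the curve $\Phi=0$ has a branch $\nu=\beta(\mu)$ through $(1,1)$ with derivative $\omega$. By part (3), $K_\mu\rightsquigarrow K_{\beta(\mu)}$ on a punctured neighbourhood of 1.

The germs $\alpha$ and $\beta$ differ. Otherwise $\Phi(-\lambda^{-2},-g(\lambda)^{-2})$ would vanish identically, whereas its value at $\lambda=\infty$ is $\Phi(0,-3)=-2$.

Therefore $\psi=\alpha^2\beta$ has the form $\mu\mapsto\mu+d(\mu-1)^k+\cdots$, with $d\neq0$ and $k\ge2$. Its iterates are pairwise distinct. For any $N$, and any $\mu\ne1$ close enough to 1, the 8-dimensional module $K_\mu$ thus leads to $N$ different modules $K_{\psi^j(\mu)}$. By Lemma 2, $G_4$ has infinite type. ∎

## 7. Proof of the theorem

By Lemma 1 we may assume that $W$ is irreducible. Groups of rank one have finite type by [So] and [GT2], type $A_2$ by [GT1], and type $B_2$ by §3. For every other group, we find a full subgroup of infinite type. We use the Shephard–Todd classification and the standard subgroup inclusions in [LT].

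**The groups $G(m,p,n)$.** The group $S_n$ with $n\ge4$ contains $A_3$. If $m\ge2$ and $n\ge3$, use $G(m,m,3)$. If $n=2$ and $m\ge5$, use $I_2(m)$. These subgroups are full. Apart from $A_2$ and $B_2$, the remaining irreducible groups are $G(3,1,2)$, $G(4,1,2)$ and $G(4,2,2)$, which are covered by Proposition 5.

**Primitive groups of rank two.** Such a group acts on $\mathbb P(V)=S^2$ as the tetrahedral, octahedral or icosahedral rotation group. Spherical distance is twice the angle between lines.

An orbit of mirrors is the vertex set of a tetrahedron, octahedron, cube, cuboctahedron, icosahedron, dodecahedron or icosidodecahedron.

- In the last five cases, two different distances in $(0,\pi)$ occur from each vertex, so Proposition 7 applies.
- The stabilisers $W_H$ of a tetrahedral orbit generate the full subgroup $G_4$, so Proposition 10 applies.
- Those of an octahedral orbit generate the full subgroup $G(4,2,2)$ or $G_8$, according as their order is 2 or 4. Proposition 5 or 8 applies.

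**Exceptional groups of rank at least three.** The groups $G_{25}$, $G_{26}$ and $G_{32}$ contain $G_4$ as a parabolic, hence full, subgroup. In the others, all reflections have order two, so every reflection subgroup is full. The groups $G_{23}$, $G_{27}$ and $G_{30}$ contain $I_2(5)$. The groups $G_{24}$, $G_{28}$, $G_{29}$, $G_{31}$ and $G_{33},\dots,G_{37}$ contain $A_3$. ∎

**Proof of the corollary.** If $s=s_H$ has order at least three, then $R_s$ is a summand of $B_sB_s$ [GT2]. So the category generated by the $B_s$ with $s\in\Sigma$ contains every $R_w$, and hence every conjugate of its generators.

Each orbit of mirrors contains the mirror of some element of $\Sigma$. Otherwise the product of the equations of the mirrors in that orbit would be fixed by $\Sigma$ but not by $W$. The category is therefore all of $\mathcal C(W)$, and the theorem applies. ∎
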